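# Asymptotic equivalence of functional linear regression and its Gaussian design version: the smoothness threshold 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when functional linear regression (FLR), as a statistical experiment, depends on the design distribution through its covariance operator alone. For independent principal component scores with a regular non-Gaussian density, FLR is asymptotically equivalent in Le Cam's sense to FLR under a Gaussian design if and only if the effective smoothness exceeds $1/4$. This includes a range in which the white noise approximation is false. For $d$ possibly dependent regressors and an unrestricted parameter, the Le Cam distance to the Gaussian design is $O(\sqrt{d/n})$ for $d$ up to order $n/\log n$. For independent regressors with a Gaussian component, this bound holds for $d$ up to order $n$.

## 1. Introduction

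In functional linear regression (FLR), a slope $\theta$ is to be recovered from i.i.d. pairs $(X_i,Y_i)$, $i\le n$, with
$$Y_i=\langle X_i,\theta\rangle+\sigma\varepsilon_i,\qquad X_i=\sum_{k\ge1}\lambda_k^{1/2}Z_{ik}\varphi_k. \tag{1.1}$$
The errors $\varepsilon_i$ are standard normal and independent of the design. The covariance operator $\Gamma$ has eigenvalues $\lambda_k>0$ and eigenfunctions $\varphi_k$. The scores $Z_{ik}$ are centered, with unit variance. Both $\sigma$ and the design distribution are known.

Put $f_k=\lambda_k^{1/2}\langle\theta,\varphi_k\rangle/\sigma$. After division by $\sigma$, model (1.1) amounts to observing $(Z,Y)$, where
$$Y=Zf+\varepsilon,\qquad f\in\Theta\subseteq\ell_2. \tag{1.2}$$
This form also covers generalized slopes and covariates that are not square integrable. If $\lambda_k\asymp k^{-\alpha}$ and $\sum_k k^{2\beta}\langle\theta,\varphi_k\rangle^2$ is bounded by a constant, then $f$ ranges over an ellipsoid with semi-axes of order $k^{-s}$. We call $s=\beta+\alpha/2$ the effective smoothness.

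Equivalence theory for regression began with Brown and Low [7]. Random designs were treated in [6, 20], and recently in [12] for additive models. Meister [16] proved that FLR is asymptotically equivalent to the white noise model
$$dY(t)=[\Gamma^{1/2}\theta](t)\,dt+\sigma n^{-1/2}dW(t)$$
when $\alpha\ge2$ and $\beta>(\alpha+1)/2$, and asked what happens for smaller $\beta$. A notable consequence of his theorem is that the design matters only through $\Gamma$. All these results have a white noise target and require smoothness above $1/2$ per dimension; see [8] for a counterexample at the boundary.

That only the covariance matters is also the working hypothesis of high-dimensional statistics, where it is called Gaussian universality. There it has been proved for particular procedures, such as regularized estimators and empirical risk minimizers [11, 13, 18]. Comparisons of the entire law of a sample covariance matrix with a Gaussian ensemble [9, 17] require $d^3\ll n$ in dimension $d$.

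The purpose of this paper is to find the exact range in which universality holds for all procedures and all bounded losses. Let $\mathfrak E_n$ be the experiment (1.2), and let $\mathfrak G_n$ be the same experiment with i.i.d. standard normal scores. For i.i.d. scores with a regular non-Gaussian density, we prove that
$$\Delta(\mathfrak E_n,\mathfrak G_n)\to0\quad\Longleftrightarrow\quad s>1/4,$$
and that the Le Cam distance $\Delta$ tends to $1$ if $s<1/4$. No moments beyond the second are matched. Since white noise fails for $s\le1/2$, the Gaussian design experiment takes over as the universal model when $1/4<s\le1/2$.

Section 2 collects tools. Section 3 treats finitely many regressors through an entropy bound for the empirical covariance matrix. Section 4 passes to infinitely many regressors. Section 5 proves the converse and states the main result, Theorem 5.1. Section 6 discusses the findings.

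## 2. Asymptotic equivalence

Let $(P_f)$ and $(Q_f)$ be experiments with a common parameter set. Their Le Cam distance $\Delta$ is the larger of $\inf_{\mathsf K}\sup_f\mathrm{TV}(\mathsf KP_f,Q_f)$ and the same quantity with $P$ and $Q$ interchanged. Here $\mathsf K$ runs over Markov kernels, and $\mathrm{TV}\in[0,1]$. Asymptotic equivalence means $\Delta\to0$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\mathrm{KL}$ for relative entropy. The following facts are standard; see [14] for (i)–(iii) and [4, 19] for (iv).

(i) The distance $\Delta$ satisfies the triangle inequality and is monotone in the parameter set. It vanishes under reduction to a sufficient statistic.

(ii) We have $2\mathrm{TV}^2\le\mathrm{KL}$, and $P(A)\log\{1/Q(A)\}\le\mathrm{KL}(P\|Q)+\log2$ for every event $A$.

(iii) For any prior and any loss with values in $[0,1]$, the two Bayes risks differ by at most $\Delta$.

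(iv) A law $Q$ satisfies the logarithmic Sobolev inequality LSI$(C_0)$ if, for all $\nu$,
$$\mathrm{KL}(\nu\|Q)\le C_0\,\mathcal I(\nu\|Q),\qquad \mathcal I(\nu\|Q)=\int\Big|\nabla\log\frac{d\nu}{dQ}\Big|^2d\nu.$$
The standard normal law has $C_0=1/2$. The property holds for uniformly log-concave laws, and it is stable under products and bounded perturbations. It implies the Poincaré inequality, sub-Gaussian concentration, and the transport inequality $\mathcal W_2^2(\nu,Q)\le4C_0\mathrm{KL}(\nu\|Q)$. For a centered isotropic $z\sim Q$, it also gives $\mathbb E|z^TAz-\operatorname{tr}A|^4\le C\|A\|_F^4$.

## 3. Empirical covariance operator

In this section $Z$ is an $n\times d$ matrix with i.i.d. rows, $z$ is its first row, and $W=Z^TZ$. The matrix $G$ has the same size and i.i.d. standard normal entries.

**Condition X.** The vector $z$ is centered, with identity covariance and density $e^{-V}$, where $V\in C^2$ and $\|\nabla^2V\|\le K$. In addition, one of the following holds:

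- (a) $\nabla^2V\succeq K^{-1}I$;
- (b) $V(z)=\sum_jV_j(z_j)$, with $V_j''(x)\ge1/K$ for $|x|\ge K$.

**Condition X⁺.** Condition X(b) holds, and $z$ has the law of $\sqrt{1-t}\,z^0+\sqrt t\,g$ for some $t\in[1/K,1)$. Here $z^0$ satisfies X(b), and $g$ is an independent standard normal vector.

Case (a) allows dependent coordinates, and case (b) allows skewed and multimodal laws. Condition X⁺ holds, for example, if the coordinates are independent copies of a standardized sum of a bounded variable and an independent nondegenerate normal variable.

Constants $c,C$ depend only on $K$. We call $d$ *admissible* if $d\le c_0n/\log n$ under Condition X, or if $d\le c_0n$ under Condition X⁺. The constant $c_0=c_0(K)>0$ is taken sufficiently small, which also forces $n$ to be large.

We begin with three consequences of Condition X.

**(F1)** Put $\rho(z)=z-\nabla V(z)$. There is a matrix field $D$ with $\|D\|\le C$ and $\mathbb ED(z)=0$ such that, for smooth $F$,
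$$\mathbb E\,\rho_j(z)F(z)=\mathbb E\sum_kD_{jk}(z)\,\partial_kF(z).\tag{3.1}$$
This says that $I+D$ is a bounded Stein kernel. In case (a), a Stein kernel of operator norm at most $K$ exists by [10, Corollary 2.4]. In case (b), take the diagonal matrix with entries $e^{V_j(x)}\int_x^\infty ye^{-V_j(y)}dy$. These are bounded because $V_j'(y)/y\ge c$ for $|y|\ge C$.

Since $\mathbb E\nabla V=0$, we also have $|\rho(z)|\le C(|z|+\sqrt d)$. In case (b), $|\rho_j(z)|\le C(|z_j|+1)$.

**(F2)** There is $\epsilon_0>0$ such that $Q_M(dz)\propto e^{-V(z)+z^TMz/2}dz$ satisfies LSI$(C)$ for every symmetric $M$ with $\|M\|\le\epsilon_0$.

This is immediate in case (a). In case (b) we use the argument of Bauerschmidt and Bodineau [5]. Put $N=M+2\epsilon_0I$. Writing $e^{z^TNz/2}$ as a Gaussian integral gives $Q_M=\int\pi_y\,m(dy)$, where
$$\pi_y(dz)\propto\prod_je^{-V_j(z_j)-\epsilon_0z_j^2+y_jz_j}dz.$$
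Each $V_j$ is a bounded perturbation of a uniformly convex function. Hence $\pi_y$ satisfies LSI$(C)$ uniformly in $y$. The potential of $m$ has Hessian $N^{-1}-\operatorname{Cov}(\pi_y)$, which is at least $I$ for small $\epsilon_0$.

For a density $q$, let $\bar q(y)=\int q\,d\pi_y$. Then $\nabla\bar q/\bar q$ is the difference between the means of $q\pi_y/\bar q$ and $\pi_y$. By (iv),
$$|\nabla\bar q|^2/\bar q\le C\int|\nabla q|^2q^{-1}\,d\pi_y.$$
Adding the inequalities for $\pi_y$ and for $m$ proves (F2).

**(F3)** Fix a small $\epsilon>0$ and let $\mathcal A=\{\|W/n-I\|\le\epsilon\}$. If $d\le cn$, then $\mathbb P(\mathcal A^c)\le e^{-cn}$. For each fixed $q$ and large $n$,
$$\mathbb E\|W/n\|^q+\mathbb E\|nW^{-1}\|^q\le C_q.$$
Apart from the inverse moments, these are standard bounds for sub-Gaussian rows [21]. For a unit vector $u$, the variable $u^Tz$ has Fisher information at most $K$, and hence a bounded density. Thus $\mathbb P(|Zu|\le2x\sqrt n)\le(Cx)^n$. A net of mesh $x^2$, used on the event $\|Z\|\le\sqrt n/x$, gives $\mathbb P(\|nW^{-1}\|\ge x^{-2})\le(Cx)^{n/2}$ for small $x$. This bounds the inverse moments.

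All integrands below have second moments that are polynomial in $n$. The contribution of $\mathcal A^c$ to their expectations is therefore at most $Ce^{-cn}$.

*Fisher information.* Let $U$ be a Haar orthogonal $n\times n$ matrix independent of $Z$, and put $\tilde Z=UZ$. The density of $\tilde Z$ relative to $G$ is a rotation average of the density of $Z$. It is thus a positive $C^1$ function of the form $\ell_n(\tilde Z^T\tilde Z)$. The function $\ell_n$ is also the density of $W$ relative to the Wishart law.

Put $R=2\nabla\log\ell_n(W)$, and apply $\rho$ row by row. Differentiation under the average gives
$$\tilde ZR=\mathbb E[U\rho(Z)\mid\tilde Z],\qquad WR=\mathbb E[Z^T\rho(Z)\mid W].\tag{3.2}$$
The Fisher information of $\tilde Z$ relative to $G$ is
$$J(n)=\mathbb E\|\tilde ZR\|_F^2=\mathbb E\operatorname{tr}(RWR).$$
Jensen's inequality gives $J(n)\le Cnd$. We shall improve this to $Cd$ by a recursion in $n$.

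*The law of one row given $W$.* This step is a leave-one-out argument in the spirit of the cavity method. Put $W'=W-zz^T$, and let $R'$ be the matrix $R$ for the remaining $n-1$ rows. The conditional law $\nu$ of $z$ given $W$ has density proportional to
$$e^{-V(z)+|z|^2/2}\det(W-zz^T)^{(n-d-2)/2}\,\ell_{n-1}(W-zz^T)$$
on $\{z^TW^{-1}z<1\}$. This density vanishes continuously at the boundary.

We compare $\nu$ with $Q_M$, where
$$M=I-(n-d-2)(1+\operatorname{tr}W^{-1})W^{-1}.$$
On $\mathcal A$ we have $\|M\|\le\epsilon_0$, provided $\epsilon$ and $d/n$ are small. With $q=z^TW'^{-1}z$, the Sherman–Morrison formula gives $W'^{-1}z=(1+q)W^{-1}z$. Hence
$$\nabla\log\frac{d\nu}{dQ_M}=-R'z-(n-d-2)(q-\operatorname{tr}W^{-1})\,W^{-1}z.$$

Since $z$ is isotropic and independent of $W'$,
$$\mathbb E|R'z|^2=\mathbb E\|R'\|_F^2\le C+CJ(n-1)/n.$$
Next, $0\le\operatorname{tr}W'^{-1}-\operatorname{tr}W^{-1}\le\|W'^{-1}\|$. By (iv) and (F3), both $q-\operatorname{tr}W^{-1}$ and $|W^{-1}z|\le|W'^{-1}z|$ have $L_4$-norm at most $C\sqrt d/n$. Writing $\mathcal I=\mathcal I(\nu\|Q_M)$, we conclude that
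$$\mathbb E[\mathcal I;\mathcal A]\le C+CJ(n-1)/n.\tag{3.3}$$

Now fix $W$ in $\mathcal A$. By exchangeability of the rows, $\mathbb E_\nu zz^T=W/n\preceq2I$. Let $y$ follow the translate of $Q_M$ that has the same mean as $\nu$. Matching the means does not increase $\mathcal W_2$. So (F2) and (iv) provide a coupling with
$$\mathbb E|z-y|^2\le C\mathcal I,\qquad \mathbb Eyy^T\preceq CI.$$

Take symmetric matrices $B_a$ with $\sum_a\|B_a\|_F^2=1$, and put $H(z)=(z^TB_az)_a$. The Poincaré inequality gives $\mathbb E|H(y)-\mathbb EH(y)|^2\le C$. Moreover,
$$|H(z)-H(y)|^2\le|z-y|^2\sum_a|B_a(z+y)|^2.$$
The Cauchy–Schwarz inequality then yields
$$\mathbb E_\nu|H-\mathbb E_\nu H|\le C(1+\mathcal I^{1/2}).$$
We also have $|\mathbb E_\nu H|\le2\sqrt d$.

Let $\phi(z)$ be a centered vector with $|\phi|\le1$. The last two bounds give
$$|\mathbb E_\nu\,\phi^TH|\le C(1+\mathcal I^{1/2})+2\sqrt d\,|\mathbb E_\nu\phi|.$$
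By exchangeability, $\mathbb E_\nu\phi$ is the conditional expectation of the average of $\phi$ over the rows. Hence $\mathbb E|\mathbb E_\nu\phi|^2\le1/n$. Maximizing over $(B_a)$ and using (3.3), we obtain the key estimate.

**Lemma 3.1.** *Assume Condition X and $d\le cn$. For any centered vector $\phi(z)$ with $|\phi|\le1$, the tensor $T_\phi=\mathbb E[\phi(z)\otimes zz^T\mid W]$ satisfies*
$$\mathbb E\|T_\phi\|_F^2\le C\{1+J(n-1)/n\}.$$

It remains to bound $J(n)$ by such tensors. As in [15], a Stein kernel controls the score once independent noise is available. Under Condition X the noise comes from a block of rows. Under Condition X⁺ it comes from the Gaussian component.

*The recursion under Condition X.* Let $Z_2$ consist of the last $m$ rows, where $d/c\le m\le n/2$. Write $W=W_1+W_2$ with $W_2=Z_2^TZ_2$.

For a symmetric matrix $B$, the vector field $\zeta=Z_2W_2^{-1}B/2$ moves $W_2$ with velocity $B$. Let $\mathbf V$ be the sum of $V$ over the rows of $Z_2$, and put $\delta_B=\zeta\cdot\nabla\mathbf V-\operatorname{div}\zeta$. Integration by parts, justified by (F3), gives
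$$\mathbb E\,\partial F(W_2)[B]=\mathbb E\,F(W_2)\delta_B,\qquad \mathbb E\delta_B^2=\mathbb E\{\zeta^T\nabla^2\mathbf V\zeta+\operatorname{tr}((\nabla\zeta)^2)\}.$$
Here $\partial F[B]$ denotes the derivative in direction $B$. Let $P^\perp$ project onto the orthogonal complement of the column space of $Z_2$. The differential of $2\zeta$ is
$$P^\perp(dZ_2)W_2^{-1}B-Z_2W_2^{-1}(dZ_2)^TZ_2W_2^{-1}B.$$
Its squared Hilbert–Schmidt norm is at most $m\|W_2^{-1}\|^2\|B\|_F^2$. Also $|\zeta|^2\le\|W_2^{-1}\|\|B\|_F^2$. Thus
$$\mathbb E\delta_B^2\le C\|B\|_F^2/m.\tag{3.4}$$

For a smooth, compactly supported $F$, exchangeability and (3.1) give
$$\mathbb E\,F(W)\,(Z^T\rho(Z))_{lj}=n\,\mathbb E\Big\{D_{jl}(z)F(W)+\sum_kD_{jk}(z)z_l\,\partial F(W)[e_kz^T+ze_k^T]\Big\}.$$
Define
$$\bar D=\mathbb E[D(z)\mid W_1],\qquad B_{lj}=\mathbb E\Big[\sum_kD_{jk}(z)z_l(e_kz^T+ze_k^T)\,\Big|\,W_1\Big].$$
Condition on $(W_1,Z_2)$, and then integrate by parts in $Z_2$. With (3.2), this shows that
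$$(WR)_{lj}=n\,\mathbb E[\bar D_{jl}+\delta_{B_{lj}}\mid W].$$

We have $\|D\|_F\le C\sqrt d$, and therefore $\mathbb E\|\bar D\|_F^2\le Cd/n$. Lemma 3.1, applied to the first $n-m$ rows, gives
$$\sum_{l,j}\mathbb E\|B_{lj}\|_F^2\le Cd\{1+J(n-m-1)/n\}.$$
The $B_{lj}$ are independent of $Z_2$, so (3.4) applies. Since $\operatorname{tr}(RWR)\le2\|WR\|_F^2/n$ on $\mathcal A$, we arrive at
$$J(n)\le C_1\frac{nd}m+C_1\frac dm\,J(n-m-1).\tag{3.5}$$

First take $m=\lfloor n/(20\log n)\rfloor$. For admissible $d$ we have $C_1d/m\le1/e$. Start from the sample size $n'=n-\lfloor n/4\rfloor-1$ and apply (3.5) $\lceil3\log n\rceil$ times. The sample size stays above $n/2$, and the crude bound $J\le Cnd$ finishes the iteration. The result is $J(n')\le Cd\log n$. One more application of (3.5), now with $m=\lfloor n/4\rfloor$, gives
$$J(n)\le Cd+Cd^2(\log n)/n\le Cd.$$

*The recursion under Condition X⁺.* Fix a column $j$. Let $Z^0$ be $Z$ with this column replaced by its $z^0$-component, and put $\tilde Z^0=UZ^0$. Then
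$$\tilde Ze_j=\sqrt{1-t}\,\tilde Z^0e_j+\sqrt t\,g,$$
where $g$ is standard normal and independent of $(U,Z^0)$.

Let $D^0$ be the scalar function from (F1) for $z_j^0$. Put
$$\Lambda=\operatorname{diag}\big(D^0(Z^0_{ij})\big)_{i\le n},\qquad \mathcal T=\mathbb E[U\Lambda U^T\mid\tilde Z^0].$$
Take a test function $F(\tilde Z)\in\mathbb R^n$, and let $\nabla$ and $\operatorname{div}$ act on column $j$. By (3.1) and Gaussian integration by parts,
$$\mathbb E\,F^T\tilde ZRe_j=\mathbb E\{F^T\tilde Ze_j-\operatorname{div}F\}=(1-t)\,\mathbb E\operatorname{tr}(\mathcal T\nabla F)=\frac{1-t}{\sqrt t}\,\mathbb E\,F^T\mathcal Tg.$$
Hence $\mathbb E|\tilde ZRe_j|^2\le K\,\mathbb E\|\mathcal T\|_F^2$.

Let $W^0$ be the Gram matrix of $Z^0$, and let $P^\perp$ project onto the complement of its column space. Given $(Z^0,\tilde Z^0)$, the matrix $U$ is determined on that column space and is a uniform isometry on the complement. Averaging over this isometry gives
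$$\|\mathcal T\|_F^2\le n^2\big\|(W^0)^{-1/2}T^0(W^0)^{-1/2}\big\|_F^2+\frac{\mathbb E[\{\operatorname{tr}(P^\perp\Lambda)\}^2\mid W^0]}{n-d},$$
where $T^0$ is the matrix $T_\phi$ for the design $Z^0$ and $\phi=D^0$.

Removing column $j$ from the definition of $P^\perp$ changes the trace by at most $C$. It also makes the projection independent of $\Lambda$, whose entries are independent and centered. So the last term has bounded expectation. Lemma 3.1 bounds the first term.

Let $J_r(n)$ be the largest value of $J(n)$ over designs in which $r$ columns have been replaced in this way. Each replaced column contributes at most $Cn$, by (3.2). Summing over the columns, we obtain
$$J_r(n)\le C(d+rn)+C\frac dn\,J_{r+1}(n-1)\quad(r<d),\qquad J_d(n)\le Cdn.$$
The sample size stays above $n/2$ during the iteration. With $\vartheta=2Cd/n\le1/2$, it follows that
$$J_0(n)\le C\sum_{r\ge0}\vartheta^r(d+rn)\le C'd.$$

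In both cases $J(n)\le Cd$. The Gaussian case of (iv) now gives the following result.

**Proposition 3.1.** *For admissible $d$, the relative entropy of $Z^TZ$ with respect to $G^TG$ is at most $Cd$. Moreover, $\tilde Z$ and $G$ can be coupled so that $\mathbb E\|\tilde Z-G\|_F^2\le Cd$.*

*Transfer to the regression experiment.* For later use we allow additional regressors. Let $\mathfrak H_n$ be the experiment (1.2) whose first $d$ columns satisfy Condition X, and whose other columns, if any, are standard normal and independent of everything else. Write $f=(f_{\le d},h)$.

Rotate the data so that the first $d$ columns become $W^{1/2}$ on top of a zero block. By sufficiency, $\mathfrak H_n$ is equivalent to observing:

- the matrix $W$ and a standard normal matrix $\Xi$ with $d$ rows;
- the vector $\hat f=f_{\le d}+W^{-1/2}(\Xi h+\varepsilon')$, where $\varepsilon'$ is standard normal;
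- an independent Gaussian design regression on $h$ with $n-d$ observations.

Here $W$, $\Xi$ and $\varepsilon'$ are independent. The experiment $\mathfrak G_n$ has the same description, with $W_G=G^TG$ in place of $W$.

Our kernel draws $W_G$ given $W$ from the coupling of Proposition 3.1, and keeps all other data. Put $N=W_G^{1/2}W^{-1/2}$. By convexity, the relative entropy of the output with respect to the target is at most
$$\tfrac12\,\mathbb E\big\{\|N\|_F^2-d-\log\det(NN^T)+|h|^2\|N-I\|_F^2\big\}.$$
When both Gram matrices lie in $\mathcal A$, the integrand is at most $C(1+|h|^2)\|N-I\|_F^2$. On the same event,
$$\|N-I\|_F\le C\|W_G-W\|_F/n\le C\|\tilde Z-G\|_F/\sqrt n.$$
The complement is negligible by (F3). The reverse kernel is constructed in the same way. Thus there are kernels in both directions between $\mathfrak H_n$ and $\mathfrak G_n$ whose error in relative entropy is at most
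$$C(1+|h|^2)\,d/n.\tag{3.6}$$
Taking no additional regressors and using (ii), we have proved the following theorem.

**Theorem 3.1.** *Consider (1.2) with $d$ regressors satisfying Condition X, where $d$ is admissible and $\Theta\subseteq\mathbb R^d$ is arbitrary. Then*
$$\Delta(\mathfrak E_n,\mathfrak G_n)\le C\sqrt{d/n}.$$
*Furthermore, suppose that in one of the two experiments a procedure fails with probability at most $\eta$ for all $f\in\Theta$. Then in the other experiment some procedure fails with probability at most $C/\log(1/\eta)$ for all $f\in\Theta$. The notion of failure may be any measurable relation between the decision and $f$.*

Under Condition X⁺, the second assertion covers the proportional regime $d/n\to\delta\le c_0$. Any task that can be solved with probability tending to one under either design can then be solved under the other.

## 4. Asymptotic approximation

We return to infinitely many regressors. Assume that the scores are independent and that every finite set of them satisfies Condition X(b) with the same $K$. Their laws may depend on $k$.

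**Condition T.** There is a nonincreasing sequence $a_m\le C_\Theta m^{-1/4}$ such that $\sum_{k>m}f_k^2\le a_m^2$ for all $m\ge1$ and all $f\in\Theta$.

Constants may now depend on $C_\Theta$ as well. Fix an admissible $d\ge\sqrt n$, and write $f=(f_{\le d},h)$. We may assume that $a_d\le n^{-1/4}$, since otherwise the bound to be proved is trivial. By (3.6), it suffices to compare $\mathfrak E_n$ with $\mathfrak H_n$.

The coefficients $h$ cannot be discarded, because $n|h|^2$ may diverge. We shall instead transport the corresponding columns to Gaussian ones, while nearly preserving their inner products with the residual vector.

Setting $f_k=0$ for $k>p$ costs at most $\sqrt n\,a_p$ in total variation. None of our bounds depends on $p$. We may therefore work with finitely many columns and let $p\to\infty$ at the end.

*Interpolation.* For a column $k>d$, let $\mu_u$ be the density of $Z_u=e^{-u}Z_{1k}+\sqrt{1-e^{-2u}}\,g$. We suppress the index $k$. Put $\chi_u=\mu_u'/\mu_u$ and $\rho_u(x)=x+\chi_u(x)$. Let $1+D_u$ be the Stein kernel of $\mu_u$. Integration by parts gives
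$$\rho_u(Z_u)=e^{-u}\mathbb E[\rho(Z_{1k})\mid Z_u],\qquad D_u(Z_u)=e^{-2u}\mathbb E[D(Z_{1k})\mid Z_u].$$
The Ornstein–Uhlenbeck equation takes the form
$$\partial_u\mu_u=(\rho_u\mu_u)'=-(D_u\mu_u)''.\tag{4.1}$$

Consider the tilted density $e^{\vartheta x-\Lambda_u(\vartheta)}\mu_u(x)$, with expectation $\mathbb E_\vartheta$. The $\mu_u$ are uniformly sub-Gaussian. So (F1) and the formulas above give, for $|\vartheta|\le1$,
$$\begin{gathered}\mathbb E_\vartheta\chi_u=-\vartheta,\qquad \mathbb E_\vartheta\chi_u^2\le C,\qquad \mathbb E_\vartheta\rho_u^2\le Ce^{-2u},\\ |D_u|\le Ce^{-2u},\qquad|\mathbb E_\vartheta D_u|\le Ce^{-2u}|\vartheta|.\end{gathered}\tag{4.2}$$

Let $\mathbb P_{u,f}$ be the law of the data when the columns $k>d$ have entries with densities $\mu_u$. For fixed $n$ and $p$, it converges to the law in $\mathfrak E_n$ as $u\to0$, and to the law in $\mathfrak H_n$ as $u\to\infty$. The convergence is in total variation, uniformly in $f$.

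*An exponential family.* Put $\xi=Y-Z_{\le d}f_{\le d}$. Define a second law $\tilde{\mathbb P}_{u,f}$ as follows. The matrix $Z_{\le d}$ keeps its distribution, and $\xi$ is an independent standard normal vector. Given both, the entries $Z_{ik}$, $k>d$, are independent and follow $\mu_u$ tilted by $\vartheta=\xi_ih_k$.

With $S_i=\sum_{k>d}Z_{ik}h_k$, we have
$$\log\frac{d\mathbb P_{u,f}}{d\tilde{\mathbb P}_{u,f}}=\sum_i\Big\{-\frac{S_i^2}2+\sum_{k>d}\Lambda_u(\xi_ih_k)\Big\}.$$
For all real $\vartheta$,
$$\Lambda_u(\vartheta)\le\vartheta^2/2+\vartheta^3\,\mathbb EZ_u^3/6+C\vartheta^4.$$
Under $\mathbb P_{u,f}$ we have $\xi_i=S_i+\varepsilon_i$. Hence $\mathbb E\xi_i^2=1+|h|^2$, $|\mathbb E\xi_i^3|\le C|h|^3$ and $\mathbb E\xi_i^4\le C$. The terms of order $|h|^2$ cancel, which leaves
$$\mathrm{KL}(\mathbb P_{u,f}\|\tilde{\mathbb P}_{u,f})\le Cn|h|^4\le Cna_d^4.\tag{4.3}$$

*A triangular transport.* Nested approximation spaces were used for random designs by Reiß [20]. Here they serve to define a vector field.

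Let $d_b=\min\{2^b\lceil\sqrt n\rceil,d\}$ for $0\le b\le b^*$, where $b^*$ is the first index with $d_b=d$. Let $\Pi_b$ be the orthogonal projection of $\mathbb R^n$ onto the span of $Y$ and the first $d_b$ columns. Put $\Pi_{-1}=0$, $\Pi_{b^*+1}=I$ and $P_b=\Pi_b-\Pi_{b-1}$. These projections are observable, and $\Pi_{b^*}\xi=\xi$.

For $x\in\mathbb R^n$, let $\mathbf D(x)=(D_u(x_i))_{i\le n}$ and $\nu_u=\mu_u^{\otimes n}$. Define
$$\mathcal L=\sum_{b=0}^{b^*+1}P_b\operatorname{diag}(\mathbf D)\,(\Pi_b+\Pi_{b-1}),\qquad (v_u)_i=\frac1{\nu_u}\sum_l\partial_l(\nu_u\mathcal L_{il}).$$
The symmetric part of $\mathcal L$ is $\operatorname{diag}(\mathbf D)$. Therefore (4.1) implies the continuity equation
$$\partial_u\nu_u+\operatorname{div}(\nu_uv_u)=0.$$

On an interval $[u_0,u_1]\subset(0,\infty)$, the field $v_u$ is smooth and $\int|v_u|\,d\nu_u$ is bounded. For such solutions, the flow $\Psi_u$ of $v_u$ started at time $u_0$ exists almost everywhere and maps $\nu_{u_0}$ to $\nu_u$ [1, Proposition 8.1.8]. Reversing time shows that it is invertible almost everywhere. It depends on $(Z_{\le d},Y)$, but not on $f$.

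Apply $\Psi_u^{-1}$ to each column $k>d$ under $\tilde{\mathbb P}_{u,f}$. Given $(Z_{\le d},Y)$, the transformed columns $x_k$ have the density
$$q_u=\exp\sum_{k>d}\Big\{h_k\xi^T\Psi_u(x_k)-\sum_i\Lambda_u(\xi_ih_k)\Big\}$$
relative to the product of the measures $\nu_{u_0}$. By the continuity equation, $\partial_u\log q_u$ is the sum of the independent variables $h_k\xi^Tv_u(\Psi_u(x_k))$, each centered under $q_u$. Consequently,
$$\mathrm{TV}(q_{u_0},q_{u_1})\le\int_{u_0}^{u_1}\Big\{\sum_{k>d}h_k^2\operatorname{Var}_k(\xi^Tv_u)\Big\}^{1/2}du.\tag{4.4}$$
Here $\operatorname{Var}_k$ refers to $\nu_u$ tilted by $h_k\xi$.

*The variance bound.* Write $\circ$ for the coordinatewise product. With probability at least $1-C/n$, the following inequalities hold for all $0\le b\le b^*$:
$$\begin{gathered}\max_i(\Pi_b)_{ii}\le Cd_b/n,\qquad|(I-\Pi_b)\xi|\le C\sqrt n\,d_b^{-1/4},\\ \max_i|\xi_i|\le\log n,\qquad|\xi\circ\xi|\le2\sqrt n.\end{gathered}\tag{4.5}$$

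To see the first, note that the range of $\Pi_b$ is spanned by the first $d_b$ columns and the standardized version of $Y-Z_{\le d_b}f_{\le d_b}$. These form a matrix with independent, standardized, uniformly sub-Gaussian entries. Except with probability $e^{-c\sqrt n}$, its least singular value exceeds $\sqrt n/2$ and its squared row norms are at most $Cd_b$.

The second inequality follows from $|(I-\Pi_b)\xi|\le\|Z_{\le d}\|\,a_{d_b}$ and Condition T. The last two are elementary. On the event (4.5), all tilts satisfy $|\xi_ih_k|\le1$.

We have $\mathcal L^T\xi=A\mathbf D$, where
$$A=\sum_{b=0}^{b^*}(\Pi_b+\Pi_{b-1})\operatorname{diag}(P_b\xi).$$
Using $(D_u\mu_u)'=-\rho_u\mu_u$, we find
$$\xi^Tv_u(x)=\sum_{l\ne i}A_{li}\,\chi_u(x_l)D_u(x_i)-\sum_iA_{ii}\,\rho_u(x_i).$$
Center each factor, and let $\bar{\mathbf D}$ be the mean of $\mathbf D$ under the tilt. Independence and (4.2) give
$$\operatorname{Var}_k(\xi^Tv_u)\le Ce^{-2u}\big\{\|A\|_F^2+h_k^2|A^T\xi|^2\big\}+C|A\bar{\mathbf D}|^2.\tag{4.6}$$

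We bound the three terms on the event (4.5). For $b\ge1$ we have $|P_b\xi|\le|(I-\Pi_{b-1})\xi|$. Hence
$$\|A\|_F\le2\sum_b\max_i(\Pi_b)_{ii}^{1/2}\,|P_b\xi|\le Cd_0^{1/2}+C\sum_{b\ge1}d_b^{1/4}\le Cn^{1/4}.$$
The second term telescopes:
$$A^T\xi=\sum_b(\Pi_b\xi-\Pi_{b-1}\xi)\circ(\Pi_b\xi+\Pi_{b-1}\xi)=\xi\circ\xi.$$
For the third, (4.2) gives $|A\bar{\mathbf D}|\le Ce^{-2u}|h_k|\sum_b|P_b\xi\circ\xi|$, and
$$\sum_b|P_b\xi\circ\xi|\le|\xi\circ\xi|+C\sqrt n\,\log n\sum_bd_b^{-1/4}\le C\sqrt n.$$

Since $h_k^2\le n^{-1/2}$, the variance in (4.6) is at most $Ce^{-2u}\sqrt n$. The right side of (4.4) is therefore at most $Cn^{1/4}a_d$, uniformly in $u_0$ and $u_1$.

The transformation is invertible and does not depend on $f$, so this bounds the Le Cam distance in both directions. Add (4.3) and the probability that (4.5) fails, and let $u_0\to0$ and $u_1\to\infty$. We obtain
$$\Delta(\mathfrak E_n,\mathfrak H_n)\le C(n^{1/4}a_d+1/n).$$
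Together with (3.6), this proves the following theorem.

**Theorem 4.1.** *Let the scores be independent and satisfy Condition X(b), and assume Condition T. For every admissible $d\ge\sqrt n$,*
$$\Delta(\mathfrak E_n,\mathfrak G_n)\le C\big(\sqrt{d/n}+n^{1/4}a_d\big).$$

## 5. Sharpness of the smoothness condition

Now let the scores be i.i.d. with a non-Gaussian law satisfying Condition X(b). In this section constants may depend on that law. We construct a Bayes problem that separates the two experiments.

Choose a 1-Lipschitz function $\psi$ with $\mathbb E\psi(g)=0$ and $\mathbb E\psi(Z_{11})=2\eta>0$, where $g$ is standard normal. Let $p=Ln$ for a large fixed integer $L$, and put $\delta=CL^{-1/2}$. From now on $Z$ and $G$ are $n\times p$ matrices.

Call an $n\times p$ matrix *typical* if its $n$ singular values lie in $\sqrt p\,[1-\delta,1+\delta]$ and each of its rows $v$ satisfies $p^{-1}\sum_k\psi(v_k)\ge\eta$. Let $\mathcal V$ be the family of row spaces of typical matrices. For $S\in\mathcal V$, let $P_S$ be the projection onto $S$.

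By sub-Gaussian concentration [21], $Z$ is typical with probability tending to one. Its own row space $S$ satisfies
$$\operatorname{tr}(P_SZ^TZ)=\|Z\|_F^2=np\{1+o_P(1)\}.\tag{5.1}$$

With probability tending to one, $G$ satisfies the same singular value bounds, and also
$$\sup_{|b|\le2}\Big|\frac1p\sum_k\psi((G^Tb)_k)-\mathbb E\psi(|b|g)\Big|\le\delta.$$
The latter follows from symmetrization, contraction and Gaussian concentration.

On this event, let $v$ be a row of any typical matrix $A$, and let $G^Tb$ be its projection onto the row space of $G$. Suppose that $|v-G^Tb|\le\eta\sqrt p/4$. Then $\big||b|-1\big|\le\eta/4+3\delta$, and therefore
$$p^{-1}\sum_k\psi(v_k)\le\eta/2+4\delta.$$
For large $L$ this contradicts typicality.

Let $P_G$ project onto the row space of $G$. We have shown that $\|A(I-P_G)\|_F^2\ge\eta^2np/16$. If $S$ is the row space of $A$, then $A^TA\preceq2pP_S$. Hence $\operatorname{tr}(P_SP_G)\le n(1-\eta^2/32)$. With $\omega=\eta^2/64$ and $L$ large, it follows that
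$$\sup_{S\in\mathcal V}\operatorname{tr}(P_SG^TG)\le(1-\omega)np.\tag{5.2}$$

Fix $\kappa>0$. Give $f$ the prior $N(0,\varsigma I_p)$, where $\varsigma=\kappa p^{-3/2}$. With probability tending to one, $|f|^2\le2\kappa p^{-1/2}$. The statistician must report a subspace $S\in\mathcal V$ and an estimate $\hat f$, and succeeds if
$$|P_S(f-\hat f)|^2\le\varsigma\{n-(1-\omega/2)\varsigma np\}.$$

If the design has Gram matrix $W$, the posterior is normal with covariance $\varsigma\Sigma$, where $\Sigma=(I+\varsigma W)^{-1}$. Under either design, $\Sigma=I-\varsigma W+O_P(1/p)$ in operator norm. By Anderson's lemma [2], the posterior mean is an optimal choice of $\hat f$ for every $S$.

Let $\Phi$ be the standard normal distribution function. The Berry–Esseen theorem shows that the resulting posterior probability of success equals
$$\Phi\Big(\frac{\varsigma\{\operatorname{tr}(P_SW)-(1-\omega/2)np\}}{\sqrt{2n}}\Big)+o_P(1),$$
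uniformly in $S$. Note that $\varsigma np/\sqrt{2n}=\kappa/\sqrt{2L}$, and put $c_1=\omega/(2\sqrt{2L})$.

By (5.1), the Bayes probability of success in $\mathfrak E_n$ is at least $\Phi(c_1\kappa)-o(1)$. By (5.2), it is at most $\Phi(-c_1\kappa)+o(1)$ in $\mathfrak G_n$. Conditioning the prior on the ball $|f|^2\le2\kappa p^{-1/2}$ changes both by $o(1)$. Criterion (iii) now gives the lower bound.

**Proposition 5.1.** *Fix $\kappa>0$. Along any sequence of $n$ for which $\Theta$ contains the ball $\{f\in\mathbb R^{Ln}:|f|^2\le2\kappa(Ln)^{-1/2}\}$,*
$$\liminf\Delta(\mathfrak E_n,\mathfrak G_n)\ge2\Phi(c_1\kappa)-1.$$

In particular, $\Delta\to1$ for $\Theta=\mathbb R^d$ with $d\ge Ln$. Thus Theorem 3.1 cannot be extended to all ratios $d/n$.

Finally, let $\Theta=\{f:\sum_kf_k^2/a_k^2\le1\}$, with $a_k$ positive and nonincreasing. This ellipsoid satisfies $\sum_{k>m}f_k^2\le a_m^2$, and it contains the ball of radius $a_p$ in $\mathbb R^p$.

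If $\limsup k^{1/4}a_k>0$, then by monotonicity the same holds along multiples of $L$, and Proposition 5.1 excludes equivalence. If $k^{1/4}a_k\to\infty$, then $\kappa$ may be arbitrarily large, so $\Delta\to1$.

In the other direction, we apply Theorem 4.1 with three choices of $d$:

- $d\asymp n/\log n$, if $a_k=o((k\log k)^{-1/4})$;
- $d\asymp n^{3/(2+4s)}$, if $a_k\asymp k^{-s}$ with $1/4<s\le1$;
- $d=\lfloor\delta'n\rfloor$ with $\delta'$ arbitrarily small, under Condition X⁺.

This completes the proof of the main result.

**Theorem 5.1.** *Let the scores be i.i.d. with a non-Gaussian law satisfying Condition X(b). Let $\Theta$ be the ellipsoid with nonincreasing semi-axes $a_k>0$.*

1. *If $a_k\asymp k^{-s}$, then $\mathfrak E_n$ and $\mathfrak G_n$ are asymptotically equivalent if and only if $s>1/4$. Their distance tends to $1$ for $s<1/4$, and it is $O(n^{-(4s-1)/(8s+4)})$ for $1/4<s\le1$.*
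2. *In general, $a_k=o(k^{-1/4})$ is necessary for asymptotic equivalence, and $a_k=o((k\log k)^{-1/4})$ is sufficient.*
3. *Under Condition X⁺, asymptotic equivalence holds if and only if $a_k=o(k^{-1/4})$.*

By (i), the first assertion also applies to any parameter set lying between two such ellipsoids with the same $s$. In the notation of (1.1), the necessary and sufficient condition is $\alpha+2\beta>1/2$.

## 6. Discussion and conclusions

Theorem 5.1 identifies the point at which the covariance operator ceases to determine the FLR experiment. Above it, minimax risks and Bayes risks for uniformly bounded losses may be computed under the Gaussian design. At or below it, every non-Gaussian score law in our class gives an experiment different from the Gaussian one.

The universal experiment has a simple sequence form. Gram–Schmidt orthogonalization of the first $n$ columns shows that $\mathfrak G_n$ is equivalent to
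$$Y_k=r_kf_k+\sum_{l>k}g_{kl}f_l+\varepsilon_k,\qquad k\le n.$$
Here the coefficients $r_k>0$ and $g_{kl}$ are independent and observed, $r_k^2$ is chi-squared with $n-k+1$ degrees of freedom, and $g_{kl}$ is standard normal. The white noise model $Y_k=\sqrt n f_k+\varepsilon_k$ has no such interaction terms.

The difference is real for $s\le1/2$, as a variant of Section 5 shows. Take $p=2\lceil\sqrt n\rceil$ and $\varsigma=\kappa/n$ with $\kappa$ small, so that the prior concentrates on $\Theta$. Allow every subspace $S$ of dimension $p/2$, and use the success threshold $\varsigma p/(2+2\kappa)$. In white noise, the best probability of success tends to $1/2$. In $\mathfrak G_n$, choose the span of the leading $p/2$ eigenvectors of $W$. By the semicircle law [3], this lowers $\operatorname{tr}(P_S\Sigma)$ by an amount of order $p\sqrt{p/n}\asymp\sqrt p$. That is the order of the standard deviation, so the probability of success stays above $1/2+c$.

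If $X_i$ and $\theta$ are both square integrable, then $\alpha>1$ and $\beta\ge0$, so our condition holds automatically. The threshold itself is reached by rough covariates or generalized slopes. Our design assumptions differ from those in [16], which require neither independent scores nor smooth densities.

Several questions remain open here. The errors are Gaussian, the design law is known, and the kernels are not claimed to be computationally efficient. Dependent scores are covered only in finite dimension, and discrete or heavy-tailed scores are not covered. We also do not know whether the logarithmic factor can be removed without Condition X⁺.
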